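\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{a4wide}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\MM}{\mathcal M_r(K)}
\newcommand{\z}{{\bf z}}

\begin{document}
\title{Vector Energy and Large Deviation by Penalization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the large deviation principle of Bloom, Levenberg and Wielonsky for the ensembles attached to a weighted vector energy on nonpolar compact sets $K_1,\ldots,K_d\subset\C$ and to a strong Bernstein-Markov measure. To get the lower bound at a measure $\mu$, we multiply the density by a factor that penalizes deviation from $\mu$ and apply the Bernstein-Markov inequality in each variable. No equilibrium problem is solved, and neither convexity nor duality is used. The proof also covers intersecting sets and interaction matrices that are not positive semidefinite.
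\end{abstract}

\section{Introduction and main results}

We give an elementary proof of the large deviation principle (LDP) of Bloom, Levenberg and Wielonsky \cite[Theorem 7.1]{BLW}. It concerns $d$ species of particles on nonpolar compact sets $K_1,\ldots,K_d\subset\C$. The particles interact logarithmically through a matrix $C$, are subject to continuous weights $Q_1,\ldots,Q_d$, and are distributed with respect to strong Bernstein-Markov measures $\nu_1,\ldots,\nu_d$. Angelesco, Nikishin and $\beta$ ensembles are examples. The theorem says that the counting measures satisfy an LDP with rate function $E_Q-\min E_Q$, where $E_Q$ is the weighted vector energy. It also expresses this rate function through an $L^2$ discretization $J^Q$ and an $L^\infty$ discretization $W^Q$ of the energy. We prove all of this (Theorems \ref{JW} and \ref{ldp}), together with the extension to intersecting sets in \cite[Section 8]{BLW}. The speed printed in \cite{BLW} is off by a factor $2$; see Remark \ref{speed}.

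The difficulty is in the lower bound. For Lebesgue measure one can follow Ben Arous and Guionnet \cite{BG}, as was done for Angelesco ensembles in \cite{ESS}. The general results of \cite{BerG}, \cite{DLR} and \cite{GZ} allow other reference measures $\nu$, but at the present speed they require that measures be approximable in energy by measures absolutely continuous with respect to $\nu$. Strong Bernstein-Markov measures can be discrete \cite[Section 3]{BL}, and then no such approximation exists.

Two methods are known for Bernstein-Markov measures. Both start by computing the asymptotics of the normalizing constant for every continuous weight. The first, used in \cite{Bl}, \cite{BL}, \cite{BLW}, \cite{BLW2} and \cite{BLW3}, deduces the lower bound at weighted equilibrium measures from the convergence of asymptotic Fekete arrays. It then approximates a general measure by equilibrium measures; in \cite{BLW} this step rests on Ancona's theorem and the principle of domination. The second and shorter method appears in Berman's work \cite{BerD}, in \cite{BL}, and for general pair interactions with strictly convex energy in \cite{BerP}. It uses the differentiability of the minimal energy with respect to the weight, an infinite-dimensional G\"artner-Ellis theorem, and Legendre duality.

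Our observation is that the computation with which both methods start already gives the whole LDP. Let $\rho$ be a nonnegative function on the space of measures that vanishes at $\mu$ and is very large outside a neighborhood of $\mu$. We add $\rho$, evaluated at the counting measure, to the discrete energy. Although $\rho$ is not linear, it acts on any single particle as an ordinary weight, and the weights that arise form an equicontinuous family. The Bernstein-Markov inequality is uniform over such a family, so the integral of the penalized density is comparable to its maximum. The maximum is bounded below by sampling from $\mu$, and the penalty forces the integral to come from the given neighborhood. Thus the second stage of both methods is replaced by a tail estimate of a few lines. We need no Fekete arrays, no uniqueness of minimizers, no convexity of the energy and no general theorem on large deviations.

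The individual tools are old. Truncation of the kernel and averaging are the two halves of the classical proof that the transfinite diameter equals the capacity; cf.\ \cite{ST} and \cite[Section 3]{BLW}. The use of the Bernstein-Markov inequality one variable at a time, and the passage from rational to real exponents, follow \cite{Bl} and \cite[Proposition 4.14]{BLW}. Compactness arguments for varying weights occur in \cite[Remark 4.2 and Theorem 4.5]{BLW}. Penalization is the idea behind Bryc's inverse of Varadhan's lemma \cite[Section 4.4]{DZ}, and nonlinear test functionals are used for Gibbs measures in \cite{BerG}, \cite{DLR} and \cite{GZ}. The step that is, to our knowledge, new is to apply the Bernstein-Markov inequality to the penalized density (Proposition \ref{key}).

Section 2 fixes the setting. Section 3 contains two estimates for the discrete energy, and section 4 compares the maximum of the penalized density with its integral. We identify $J^Q$ and $W^Q$ in section 5 and obtain the LDP in section 6. Section 7 compares our hypotheses with those of \cite{BLW}.

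\section{Vector energies}

Throughout, $K=(K_1,\ldots,K_d)$ is a tuple of nonpolar compact subsets of $\C$, the weights $Q_i:K_i\to\mathbb R$ are continuous, and $r_1,\ldots,r_d>0$. The interaction matrix $C=(c_{i,j})$ is real and symmetric, and we assume only that
\begin{equation}\label{hyp}
c_{i,j}\geq 0\quad\hbox{whenever}\quad K_i\cap K_j\neq\emptyset .
\end{equation}
In particular $c_{i,i}\geq0$. Condition (\ref{hyp}) holds if $C$ is positive semidefinite and the $K_i$ are disjoint.

Let $\MM$ be the set of tuples $\mu=(\mu_1,\ldots,\mu_d)$, where $\mu_i$ is a positive measure of mass $r_i$ on $K_i$. It is compact and metrizable in the weak-* topology. For a tuple $f=(f_1,\ldots,f_d)$ of real continuous functions $f_i\in C(K_i)$, we write $\int f\,d\mu:=\sum_i\int f_i\,d\mu_i$. Put
$$g_{i,j}(x,y):=c_{i,j}\log\frac1{|x-y|},\qquad x\in K_i,\ y\in K_j,$$
with $g_{i,j}\equiv0$ if $c_{i,j}=0$. By (\ref{hyp}), $g_{i,j}$ is continuous with values in $(-\infty,+\infty]$, hence bounded below. The weighted vector energy is
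$$E_Q(\mu):=\sum_{i,j=1}^d\iint g_{i,j}\,d\mu_i\,d\mu_j+2\int Q\,d\mu .$$

For $M>0$, let $E_{Q,M}$ be the functional obtained on replacing each $g_{i,j}$ by $g^M_{i,j}:=\min(g_{i,j},M)$. It is continuous on $\MM$ and increases to $E_Q$ as $M\uparrow\infty$. Hence $E_Q$ is lower semicontinuous, is bounded below, and attains its minimum $E_Q^*$.

This minimum is finite. For disjoint sets it suffices to take each $\mu_i$ of finite logarithmic energy. In general, take $\mu_i$ with $\int\log(1/|x-y|)\,d\mu_i(y)$ bounded above for $x\in\C$; every nonpolar compact set carries such a measure, by Frostman's theorem \cite[Theorem 3.3.4]{R}. The proof of the LDP uses no other fact from potential theory.

\section{Discretization of the vector energy}

Fix tuples $m_k=(m_{1,k},\ldots,m_{d,k})$ of positive integers with $m_{i,k}\to\infty$ and $m_{i,k}/m_{j,k}\to r_i/r_j$. Write $|r|:=\sum_i r_i$ and
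$$n=n_k:=\sum_{i=1}^d m_{i,k},\qquad s_k:=\frac{n(n-1)}{|r|^2},\qquad \theta_{i,j}:=\frac{m_{i,k}m_{j,k}}{r_ir_js_k}.$$
We consider only $k$ with $n\geq2$. Since $m_{i,k}/n\to r_i/|r|$, we have $\theta_{i,j}\to1$ as $k\to\infty$.

A point $\z=(z_{i,l})$ of $K^k:=K_1^{m_{1,k}}\times\cdots\times K_d^{m_{d,k}}$ has the counting measure
$$\mu^{\z}:=\Big(\frac{r_1}{m_{1,k}}\sum_l\delta_{z_{1,l}},\ldots,\frac{r_d}{m_{d,k}}\sum_l\delta_{z_{d,l}}\Big)\in\MM .$$
The weighted Vandermonde of \cite{BLW} is given by
$$|VDM_k^Q(\z)|^2:=\prod_{(i,l)\neq(j,l')}|z_{i,l}-z_{j,l'}|^{c_{i,j}}\ \prod_{i,l}e^{-2m_{i,k}Q_i(z_{i,l})/r_i},$$
where the first product runs over ordered pairs and $0^0=1$. This is a continuous function on $K^k$. It equals $e^{-s_kH_k(\z)}$, where $H_k$ is the discrete energy
$$H_k(\z):=\frac1{s_k}\sum_{(i,l)\neq(j,l')}g_{i,j}(z_{i,l},z_{j,l'})+2\sum_{i=1}^d\theta_{i,i}\int Q_i\,d\mu^{\z}_i .$$

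\begin{lemma}\label{trunc}
Let $S\subset\MM$ be closed and let $t<\inf_SE_Q$ be a real number. There is an open set $G\supset S$ such that, for all large $k$, we have $H_k(\z)\geq t$ whenever $\mu^{\z}\in G$.
\end{lemma}

\begin{proof}
Take $t<t'<\inf_SE_Q$. The open sets $\{E_{Q,M}>t'\}$ increase with $M$ and cover the compact set $S$, so one of them contains $S$. Call it $G$ and fix the corresponding $M$. In $H_k$ we replace $g_{i,j}$ by $g^M_{i,j}$ and insert the $n$ diagonal terms, each of which is at most $M$. This gives
$$H_k(\z)\geq\sum_{i,j}\theta_{i,j}\iint g^M_{i,j}\,d\mu^{\z}_i\,d\mu^{\z}_j+2\sum_i\theta_{i,i}\int Q_i\,d\mu_i^{\z}-\frac{nM}{s_k}.$$
The functions $g^M_{i,j}$ and $Q_i$ are bounded, so the right side is $E_{Q,M}(\mu^{\z})+o(1)$, uniformly in $\z$. If $\mu^\z\in G$, this is at least $t'+o(1)$.
\end{proof}

Taking $S=\MM$, we get a real number $t_0$ such that
\begin{equation}\label{below}
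H_k\geq t_0\quad\hbox{on $K^k$ for all large $k$.}
\end{equation}

\begin{definition}
A {\it penalty centered at} $\mu\in\MM$ is a function on $\MM$ of the form
$$\rho(\tau)=\sum_{\alpha=1}^R\Big|\int f^\alpha d\tau-\int f^\alpha d\mu\Big|,$$
where $f^1,\ldots,f^R$ are tuples of continuous functions.
\end{definition}

If $G$ is a neighborhood of $\mu$, then by the definition of the weak-* topology some penalty centered at $\mu$ is at least $1$ outside $G$. Scaling the $f^\alpha$, we can replace $1$ by any constant.

\begin{lemma}\label{average}
If $E_Q(\mu)<\infty$ and $\rho$ is a penalty centered at $\mu$, then
$$\limsup_{k\to\infty}\ \inf_{\z\in K^k}\big[H_k(\z)+\rho(\mu^{\z})\big]\leq E_Q(\mu).$$
\end{lemma}

\begin{proof}
Let the $z_{i,l}$ be independent random points, $z_{i,l}$ having law $\mu_i/r_i$. Each integral in $E_Q(\mu)$ is finite, so
$$\mathbb E\,H_k(\z)=\sum_{i,j}\theta_{i,j}\Big(1-\frac{\delta_{ij}}{m_{i,k}}\Big)\iint g_{i,j}\,d\mu_i\,d\mu_j+2\sum_i\theta_{i,i}\int Q_i\,d\mu_i\ \longrightarrow\ E_Q(\mu),$$
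where $\delta_{ij}$ is the Kronecker symbol. The random variable $\int f^\alpha d\mu^{\z}$ has mean $\int f^\alpha d\mu$ and variance $O(1/n)$, so $\mathbb E\,\rho(\mu^{\z})\to0$. Finally, the infimum is at most the mean.
\end{proof}

\section{Bernstein-Markov properties}

\subsection{Equicontinuous families of weights}

\begin{definition}\label{bm}
A finite positive measure $\lambda$ on a compact set $X\subset\C$ is a {\it strong Bernstein-Markov measure} if, for each real $q\in C(X)$, there are constants $M_k$ with $\limsup_k M_k^{1/k}\leq1$ such that
$$\|pe^{-kq}\|_X\leq M_k\|pe^{-kq}\|_{L^2(\lambda)}$$
for all polynomials $p$ of degree at most $k$. Here $\|\cdot\|_X$ is the supremum norm.
\end{definition}

\begin{lemma}\label{uniform}
Let $\lambda$ be a strong Bernstein-Markov measure on $X$, let $\mathcal F\subset C(X)$ be bounded and equicontinuous, let $A,N$ be positive integers, and let $\epsilon>0$. For all large $n$, every function
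$$h=|p|^{2/N}e^{-nq},\qquad \deg p\leq An,\quad q\in\mathcal F,$$
satisfies $\|h\|_X\leq e^{\epsilon n}\int h\,d\lambda$.
\end{lemma}

\begin{proof}
First fix $q$. Definition \ref{bm}, in degree $An$ and for the weight $Nq/(2A)$, gives
$$\|h\|_X^N\leq M_{An}^2\int h^Nd\lambda\leq M_{An}^2\|h\|_X^{N-1}\int h\,d\lambda .$$
Hence $\|h\|_X\leq e^{\epsilon n/3}\int h\,d\lambda$ for all $n$ beyond a threshold that depends on $q$ but not on $p$. By the Arzel\`a-Ascoli theorem, $\mathcal F$ has a finite $\epsilon/3$-net in the supremum norm, and one threshold serves for the whole net. Replacing $q\in\mathcal F$ by a nearest element of the net multiplies $h$ by a function with values in $[e^{-\epsilon n/3},e^{\epsilon n/3}]$. The lemma follows.
\end{proof}

\subsection{The penalized Vandermonde}

From now on $\nu=(\nu_1,\ldots,\nu_d)$, where $\nu_i$ is a strong Bernstein-Markov measure on $K_i$. We also write $\nu$ for the product measure $\prod_{i,l}d\nu_i(z_{i,l})$ on $K^k$. Its mass satisfies
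\begin{equation}\label{mass}
\nu(K^k)=e^{O(n)}=e^{o(s_k)}.
\end{equation}

\begin{proposition}\label{key}
Suppose that the $c_{i,j}$ are rational. Let $\rho$ be a penalty and put
$$\Phi_k(\z):=|VDM_k^Q(\z)|^2e^{-s_k\rho(\mu^{\z})}.$$
For each $\epsilon>0$ and all large $k$,
$$\max_{K^k}\Phi_k\leq e^{\epsilon n^2}\int_{K^k}\Phi_k\,d\nu .$$
\end{proposition}

\begin{proof}
Choose positive integers $N$ and $A$ such that each $Nc_{i,j}$ is an integer at most $A$. Freeze all the coordinates of $\z$ except $x=z_{i,l}$. As a function of $x\in K_i$, $\Phi_k$ is a nonnegative constant times $|p(x)|^{2/N}e^{-nq(x)}$, where
$$p(x)=\prod_{\substack{(j,l')\neq(i,l)\\ c_{i,j}>0}}(x-z_{j,l'})^{Nc_{i,j}}$$
is a polynomial of degree at most $An$, and
$$q(x)=\frac{2m_{i,k}}{nr_i}\,Q_i(x)+\frac2n\sum_{\substack{(j,l')\\ c_{i,j}<0}}|c_{i,j}|\log|x-z_{j,l'}|+\frac{s_k}{n}\,\rho(\mu^{\z})+{\rm const}.$$
We choose the constant so that $q$ vanishes at a fixed point of $K_i$.

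Now move $x$ to $y\in K_i$. If $c_{i,j}<0$, then $K_i$ and $K_j$ are disjoint by (\ref{hyp}), and $\log|x-z_{j,l'}|$ changes by at most $|x-y|/{\rm dist}(K_i,K_j)$. The penalty $\rho(\mu^\z)$ changes by at most $(r_i/m_{i,k})\sum_\alpha|f_i^\alpha(x)-f_i^\alpha(y)|$. Since $m_{i,k}/n$ and $s_k/(nm_{i,k})$ are bounded,
$$|q(x)-q(y)|\leq B\Big(|Q_i(x)-Q_i(y)|+|x-y|+\sum_{\alpha=1}^R|f_i^\alpha(x)-f_i^\alpha(y)|\Big),$$
with $B$ independent of $k$, of $l$ and of the frozen coordinates. All these functions $q$ therefore lie in one bounded equicontinuous subset of $C(K_i)$.

By Lemma \ref{uniform}, for all large $k$, all $(i,l)$ and all $\z\in K^k$,
$$\Phi_k(\z)\leq e^{\epsilon n}\int_{K_i}\Phi_k\,d\nu_i(z_{i,l}),$$
where the other coordinates keep their values. Apply this inequality to the first coordinate, then to the second under the integral sign, and so on. After $n$ steps we have $\Phi_k(\z)\leq e^{\epsilon n^2}\int\Phi_k\,d\nu$.
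\end{proof}

\section{The vector energy functionals}

For a Borel set $G\subset\MM$, let $\tilde G_k:=\{\z\in K^k:\mu^{\z}\in G\}$. Following \cite{BLW}, put
$$J_k^Q(G):=\Big(\int_{\tilde G_k}|VDM_k^Q|^2d\nu\Big)^{1/s_k},\qquad W_k^Q(G):=\sup_{\tilde G_k}|VDM_k^Q|^{2/s_k},$$
with $\sup\emptyset=0$. Note that
\begin{equation}\label{JleW}
J_k^Q(G)\leq\nu(K^k)^{1/s_k}\,W_k^Q(G),\qquad\hbox{where}\quad\nu(K^k)^{1/s_k}\to1 .
\end{equation}

\begin{definition}
For $\mu\in\MM$, set
$$\overline J^Q(\mu):=\inf_{G\ni\mu}\limsup_{k\to\infty}J_k^Q(G),\qquad\underline J^Q(\mu):=\inf_{G\ni\mu}\liminf_{k\to\infty}J_k^Q(G),$$
with $G$ ranging over open sets. Define $\overline W^Q(\mu)$ and $\underline W^Q(\mu)$ from $W_k^Q$ in the same way.
\end{definition}

\begin{proposition}\label{lower}
If $G\subset\MM$ is open and $\mu\in G$, then
$$\liminf_{k\to\infty}\log J_k^Q(G)\geq-E_Q(\mu).$$
\end{proposition}

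\begin{proof}
We may assume that $E_Q(\mu)<\infty$.

\vskip4pt\noindent{\bf Case I: The $c_{i,j}$ are rational.}
With $t_0$ as in (\ref{below}), choose a penalty $\rho$ centered at $\mu$ such that $\rho\geq E_Q(\mu)+1-t_0$ outside $G$. Let $\Phi_k(\z)=e^{-s_k[H_k(\z)+\rho(\mu^\z)]}$ be the function in Proposition \ref{key}. That proposition and Lemma \ref{average} give
$$\int_{K^k}\Phi_k\,d\nu\geq e^{-s_k(E_Q(\mu)+o(1))}.$$
On the other hand, by (\ref{below}), (\ref{mass}) and the choice of $\rho$,
$$\int_{K^k\setminus\tilde G_k}\Phi_k\,d\nu\leq e^{-s_k(E_Q(\mu)+1+o(1))}.$$
For large $k$ the second integral is less than half of the first. Since $\rho\geq0$,
$$\int_{\tilde G_k}|VDM_k^Q|^2d\nu\geq\int_{\tilde G_k}\Phi_k\,d\nu\geq\frac12\,e^{-s_k(E_Q(\mu)+o(1))},$$
as required.

\vskip4pt\noindent{\bf Case II: The $c_{i,j}$ are real.}
Given $\epsilon>0$, take a symmetric rational matrix $C'$ with $c_{i,j}\leq c'_{i,j}\leq c_{i,j}+\epsilon$, and with $c'_{i,j}=0$ whenever $c_{i,j}=0$. Then $C'$ satisfies (\ref{hyp}); we mark the objects attached to it with a prime. If $D\geq1$ bounds the diameter of $\bigcup_iK_i$, then $|x-y|^{c'_{i,j}}\leq D^\epsilon|x-y|^{c_{i,j}}$ on $K_i\times K_j$. The Vandermonde has $n(n-1)=|r|^2s_k$ such factors, so Case I gives
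$$\liminf_{k\to\infty}\log J_k^Q(G)\geq-E'_Q(\mu)-\epsilon|r|^2\log D .$$
Since $E_Q(\mu)<\infty$, the integral $\iint\log|x-y|\,d\mu_i\,d\mu_j$ is finite whenever $c_{i,j}\neq0$. Hence $E_Q'(\mu)\to E_Q(\mu)$ as $\epsilon\to0$.
\end{proof}

\begin{theorem}\label{JW}
For every $\mu\in\MM$,
$$\underline J^Q(\mu)=\overline J^Q(\mu)=\underline W^Q(\mu)=\overline W^Q(\mu)=e^{-E_Q(\mu)}.$$
\end{theorem}

\begin{proof}
By (\ref{JleW}), the smallest of the four functionals is $\underline J^Q$ and the largest is $\overline W^Q$. Proposition \ref{lower} gives $\underline J^Q(\mu)\geq e^{-E_Q(\mu)}$. Lemma \ref{trunc} with $S=\{\mu\}$ gives $\overline W^Q(\mu)\leq e^{-t}$ for every $t<E_Q(\mu)$.
\end{proof}

We write $J^Q$ and $W^Q$ for the common values of the upper and lower functionals. The unweighted statements of \cite[Section 6]{BLW} are the case $Q=0$.

\section{Large deviation principle}

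Let $Z_k^Q:=\int_{K^k}|VDM_k^Q|^2d\nu$. Each $\nu_i$ has infinite support, since otherwise a polynomial vanishing on the support would contradict Definition \ref{bm}. The integrand is continuous and is positive at configurations of distinct points, so $0<Z_k^Q<\infty$. The law of $\mu^{\z}$ in the ensemble is the probability measure $\sigma_k$ on $\MM$ given by
$$\sigma_k(G):=\frac1{Z_k^Q}\int_{\tilde G_k}|VDM_k^Q|^2d\nu .$$

\begin{theorem}\label{ldp}
Let $K_1,\ldots,K_d$ be nonpolar compact sets, $C$ a real symmetric matrix satisfying (\ref{hyp}), $Q$ a tuple of continuous weights, and $\nu$ a tuple of strong Bernstein-Markov measures. Let $\mu^{K,Q}$ be any minimizer of $E_Q$. Then $\{\sigma_k\}$ satisfies a large deviation principle with speed $s_k$ and good rate function
$$\mathcal I(\mu)=E_Q(\mu)-E_Q(\mu^{K,Q})=\log J^Q(\mu^{K,Q})-\log J^Q(\mu)=\log W^Q(\mu^{K,Q})-\log W^Q(\mu).$$
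That is, the sublevel sets of $\mathcal I$ are compact and, for $S$ closed and $G$ open in $\MM$,
$$\limsup_{k\to\infty}\frac1{s_k}\log\sigma_k(S)\leq-\inf_S\mathcal I,\qquad\liminf_{k\to\infty}\frac1{s_k}\log\sigma_k(G)\geq-\inf_G\mathcal I .$$
\end{theorem}

\begin{proof}
Lemma \ref{trunc} with (\ref{JleW}), and Proposition \ref{lower}, give respectively
$$\limsup_{k\to\infty}\log J_k^Q(S)\leq-\inf_SE_Q,\qquad\liminf_{k\to\infty}\log J_k^Q(G)\geq-\inf_GE_Q .$$
With $S=G=\MM$, these show that $s_k^{-1}\log Z_k^Q\to-E_Q^*$. The two bounds now follow from the identity
\begin{equation}\label{ident}
\frac1{s_k}\log\sigma_k(\cdot)=\log J_k^Q(\cdot)-\frac1{s_k}\log Z_k^Q .
\end{equation}
The sublevel sets are compact because $E_Q$ is lower semicontinuous on a compact space. The three expressions for $\mathcal I$ agree by Theorem \ref{JW}.
\end{proof}

\begin{remark}\label{speed}
In \cite[Theorem 7.1]{BLW} the same rate function is stated with speed $s_k/2$. The factor $2$ enters in the proof there, where (\ref{ident}) is written with $2/s_k$ although $J_k^Q$ is defined, as here, with the exponent $1/s_k$. At speed $s_k/2$ the rate function is $2\mathcal I$. Our normalization agrees with the later scalar result \cite[Theorem 1.1]{BLW2}.
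\end{remark}

\section{Intersecting sets and indefinite matrices}

We check that Theorem \ref{ldp} contains all the cases treated in \cite{BLW}. In Theorem 7.1 of that paper, the sets are disjoint and $C$ is positive semidefinite with no zero column, so (\ref{hyp}) holds. In its Section 8 the sets may intersect, and (\ref{hyp}) is assumed along with two further conditions on $C$ and $K$. In both settings the minimizer $\mu^{K,Q}$ is unique by \cite[Theorem 1.8]{BKMW}. We have not used this, nor the two further conditions.

When some $c_{i,j}$ is negative, \cite{BLW} assumes the inequality of Definition \ref{bm} for rational functions with restricted poles and with numerator of degree at most $ak$, for a fixed $a>0$. Taking the denominator equal to $1$ gives our hypothesis. (If $a<1$, choose an integer $b\geq1/a$ and use the inequality of order $bk$ with the weight $q/b$.)

Finally, Theorem \ref{ldp} applies to rate functions that are not convex. Take $d=2$, $K_1=K_2$, $r_1=r_2$, $Q=0$, $c_{1,1}=c_{2,2}=1$ and $c_{1,2}=c>1$. Let $\alpha\neq\beta$ be measures on $K_1$ of mass $r_1$ and finite logarithmic energy $I$, and let $\gamma=(\alpha+\beta)/2$. Expanding the energies gives
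$$E_Q(\alpha,\beta)=E_Q(\beta,\alpha)=E_Q(\gamma,\gamma)-\frac{c-1}2\,I(\alpha-\beta).$$
A nonzero difference of two such measures has positive energy \cite[Lemma I.1.8]{ST}, so $\mathcal I$ is not convex. In particular, it cannot be obtained as a Legendre transform.

\end{document}
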